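\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\op}{\operatorname}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\gr}{\mathcal G}
\newcommand{\mc}{\mathcal}
\newcommand{\mk}{\mathfrak}
\newcommand{\txd}{T_X(-\log D)}

\begin{document}

\title{Log homogeneous compactifications of classical groups through slices and frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of two results of Huruguen. The first identifies, in any characteristic, the log homogeneous compactifications of a separably spherical homogeneous space. We deduce it from an \'etale slice, without Knop's local structure theorem. The second constructs log homogeneous compactifications of the general linear, special orthogonal and symplectic groups from blow-ups of a grassmannian. We obtain it by diagonalizing two matrices on the bundle of frames and applying the Leibniz rule.
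\end{abstract}

\section*{Introduction}

Let $\Omega$ be a homogeneous space under a connected reductive group $G$, over an algebraically closed field. A smooth equivariant compactification of $\Omega$ is \textbf{log homogeneous} when its boundary is a strict normal crossing divisor and the Lie algebra of $G$ generates the vector fields tangent to the boundary. In characteristic zero, Bien and Brion \cite{BB,Br} showed that these are the \textbf{regular} compactifications of \cite{BDP}, and also the smooth \textbf{colorless} compactifications of spherical spaces. Huruguen \cite{Hur} extended this to positive characteristic and constructed such compactifications for the classical groups. We reprove both of his results under the original hypotheses.

\medskip

Section \ref{first} treats the characterization, Theorem \ref{A}. The proof in \cite{Hur} goes through a local structure theorem in the style of \cite{BLV}, which is derived from three theorems of Knop \cite{Kn2}. A related result of Chen and Zhu \cite[Proposition 5.6]{CZ} also rests on \cite{Kn2}. The hard point in that approach is that a certain map attached to a transversal slice is finite. We need only that it is \'etale, which holds for any slice. Two elementary arguments replace Knop's theorems: a dimension count shows that the radical of a parabolic subgroup has a dense orbit, and a norm separates the branches of the boundary. As in \cite{Hur}, one basic fact of Luna--Vust theory is quoted to see that intersections of boundary components are irreducible.

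\medskip

Section \ref{second} treats the classical groups, in Theorems \ref{B} and \ref{C}. The compactification $\gr_n$ of $\GL(n)$ is an iterated blow-up of a grassmannian. It is studied in \cite{Hur} through an equivariant atlas indexed by permutations, with a parabolic subgroup and the action of its Levi subgroup recomputed after each blow-up. Explicit atlases are also the tool of Fang and Wu \cite{FW} and of Fang, Massarenti and Wu \cite{FMW} for other blow-ups of grassmannians, among them the compactification of Kausz \cite{Ka}.

\medskip

We pass instead to the frame bundle of the tautological bundle. There the centers become the rank loci of a generic matrix with two diagonal blocks, and each blow-up is one step of Gaussian elimination. No group action has to be followed through the induction. Log homogeneity comes from differentiating the final diagonal form, and the fan comes from the minors of a diagonal matrix. The local structure theorem and the atlas of \cite{Hur} are neither used nor reproved.

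\medskip

The elimination step is classical, see Vainsencher \cite{Va} and \cite{Ka}, and it also underlies \cite{Hur,FW}. Hu and Li \cite{HL} diagonalize general bundle maps by blowing up minors. Other iterated blow-ups have been compared with Vainsencher's in \cite{HLS} and \cite[Section 12]{MT}. The passage from $\GL(n)$ to the other groups follows the strategy of \cite{Hur}.

\section{Log homogeneous compactifications}\label{first}

In this section $k$ is algebraically closed, of any characteristic, and $G$ is a connected reductive $k$-group with a Borel subgroup $B$ and a maximal torus $T\subset B$. Gothic letters denote Lie algebras, and $G_y$ is the isotropy group scheme of a point $y$. An orbit is \textbf{separable} if the orbit map onto it has surjective differential. A homogeneous space $\Omega$ is \textbf{spherical} if $B$ has a dense orbit in it, and \textbf{separably spherical} if moreover this orbit is separable.

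Let $X$ be a smooth complete $G$-variety with dense orbit $\Omega$, and put $D=X\setminus\Omega$. We say that $X$ \textbf{has no color} if every $B$-stable prime divisor containing a $G$-orbit is $G$-stable. We abbreviate ``strict normal crossing'' to snc.

\begin{defi}
Each of the following notions includes the requirement that $D$ be an snc divisor.
\begin{itemize}
\item $X$ is \textbf{log homogeneous} if $\mk g\to\txd_y$ is onto for all $y\in X$.
\item $X$ is \textbf{regular} if all orbits are separable, their closures are exactly the nonempty intersections of components of $D$, and each $G_y$ has an open orbit in the normal space $N_{Gy/X,y}$.
\item $X$ is \textbf{strongly regular} if it is regular and these open orbits are separable.
\end{itemize}
\end{defi}

We quote two general facts. A normal variety with a torus action is covered by stable affine open subsets \cite{Su}. In a normal embedding of a spherical homogeneous space, an orbit is determined by the set of $B$-stable prime divisors containing it \cite[Sections 2 and 3]{Kn1}.

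\subsection{An \'etale slice}\label{slice}

Fix a closed separable orbit $\omega$, of codimension $r$. It contains a point $x$ fixed by the Borel subgroup opposite to $B$, and $G_x$ is a parabolic subgroup. Let $P\supset B$ be the opposite parabolic subgroup, and put
$$L=P\cap G_x,\qquad U=R_u(P),\qquad H=UT\subset B.$$
The orbit map $U\to\omega$ is an open immersion with image $Ux=Bx=Px$. Let $\chi_1,\dots,\chi_r$ be the weights of $T$ in $N_{\omega/X,x}$.

On a $T$-stable affine neighborhood of $x$, choose $T$-eigenfunctions $z_1,\dots,z_r,w_1,\dots,w_s$ forming a regular system of parameters at $x$, with the $z_i$ vanishing on $\omega$. Let $Z$ be the zero scheme of the $w_j$, and consider
$$X\xleftarrow{\ \mu\ }Y:=U\times Z\xrightarrow{\ \nu\ }U\times\mathbb A^r,\qquad \mu(u,y)=uy,\quad \nu(u,y)=(u,z(y)).$$
These maps are $H$-equivariant, where $T$ acts on $U$ by conjugation and on $\mathbb A^r$ through the $\chi_i$. They are \'etale at $(e,x)$, because $Z$ is smooth at $x$ and transversal to $\omega$. Replacing $Z$ by a connected $T$-stable open neighborhood of $x$, we may assume that they are \'etale everywhere.

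\begin{lem}\label{weights}
The group $H$ has a dense orbit $O$ in $X$ if and only if the $\chi_i$ are linearly independent over $\mathbb Z$. In that case:
\begin{enumerate}
\item[(a)] $O$ is separable if and only if the $d\chi_i\in\mk t^*$ are linearly independent over $k$;
\item[(b)] near $x$, the set $X\setminus O$ is an snc divisor with exactly $r$ components through $x$.
\end{enumerate}
\end{lem}

\begin{proof}
Equivariant \'etale maps preserve the dimension and the separability of orbits. So the first assertion and (a) can be read on $U\times\mathbb A^r$, where they are clear. For the same reason, $\mu^{-1}(O)=\{z_1\cdots z_r\ne0\}$, and this is a dense $H$-orbit in $Y$.

Let $Y_i$ be the component of $\{z_i=0\}$ through $(e,x)$, and $D_i$ the closure of $\mu(Y_i)$. Near $x$ we have $X\setminus O=\bigcup D_i$. Since $\mu$ is \'etale, (b) follows if the $D_i$ are distinct. Let $N=[k(Y):k(X)]$ and let $f_i\in k(X)$ be the norm of $z_i$. Then $\mu^*f_i$ and $z_i^N$ are $H$-eigenfunctions of the same weight, so their ratio is a nonzero constant. Hence $f_i$ has order $N$ along $D_i$ and order $0$ along $D_j$ for $j\neq i$.
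\end{proof}

\begin{lem}\label{radical}
If $\Omega$ is spherical and $X$ has no color, then $H$ is transitive on the dense $B$-orbit $\Omega_0$.
\end{lem}

\begin{proof}
An orbit of a connected solvable group is affine, so $X\setminus\Omega_0$ is a union of $B$-stable prime divisors. Let $E$ be one of them. If $x\in E$, then $E$ contains $\overline{Bx}=\omega$ and is $G$-stable. If $x\notin E$, then $E$ misses $Bx=Px$, so $x\notin PE$. The set $PE$ is irreducible, and it is closed because $P/B$ is complete. Therefore $PE=E$. We conclude that $\Omega_0$ is $P$-stable.

Take $y\in\Omega_0$. Then $P=BP_y$ on $k$-points, so $P_y$ is transitive on $P/B$, and so is its reduced identity component. Let $K$ be the image of the latter in the semisimple group $Q=P/R(P)$, where $R(P)$ is the radical. Choose Borel subgroups $B_K\subset B_Q$ of $K$ and $Q$. As $K$ is transitive on $Q/B_Q$,
$$\dim R_u(B_K)\geqslant\dim K/B_K\geqslant\dim Q/B_Q=\dim R_u(B_Q).$$
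Thus $K$ contains $R_u(B_Q)$ and, by transitivity again, all its conjugates. These generate $Q$. So $P=R(P)P_y$ and $\Omega_0=R(P)y$. Finally, $R(P)\subset H$.
\end{proof}

\subsection{Comparison of the four notions}

We first recall the computation of \cite[Proposition 2.1.2]{Br}. Suppose that $D$ is an snc divisor near $y$, with $l$ components through $y$. Let $X_y$ be the stratum of $y$, that is, its connected component in the set of points lying on exactly these components. The action of $G_y$ on the $l$ normal lines defines $\rho_y:G_y\to\mathbb G_m^l$. If $t_i$ are local equations of the components, the fields $t_i\partial/\partial t_i$ span the first term of an exact sequence
$$0\to k^l\to\txd_y\to T_{X_y,y}\to0.$$
The kernel of $\mk g\to T_{X_y,y}$ is $\mk g_y$, and it maps to $k^l$ by $d\rho_y$. Therefore
\begin{equation}\label{crit}
\mk g\to\txd_y\text{ is onto}\iff
\begin{cases}Gy\text{ is separable and open in }X_y,\\ \text{and }d\rho_y\text{ is onto.}\end{cases}
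\end{equation}
Given the first condition on the right, the second says that $G_y$ has a separable open orbit in $N_{Gy/X,y}$.

The following statement contains \cite[Theorems 1.6 and 1.8]{Hur}.

\begin{thm}\label{A}
Let $X$ be a smooth compactification of $\Omega$. Consider the conditions:
\begin{enumerate}
\item[(1)] $\Omega$ is spherical, $X$ has no color, and the closed orbits are separable;
\item[(2)] $X$ is regular;
\item[(3)] $X$ is strongly regular;
\item[(4)] $X$ is log homogeneous.
\end{enumerate}
Then $(4)\Leftrightarrow(3)\Rightarrow(2)\Rightarrow(1)$, and $(4)$ forces $\Omega$ to be separably spherical. If $\Omega$ is separably spherical, the four conditions are equivalent.
\end{thm}

\begin{proof}
The implication $(3)\Rightarrow(2)$ is trivial, and $(3)\Rightarrow(4)$ follows from criterion \eqref{crit}. For a closed separable orbit $\omega$ we use the notation of Section \ref{slice}.

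\medskip
\emph{Each of $(2)$ and $(4)$ implies $(1)$.} In both cases, every closed orbit $\omega$ is separable and is a stratum, and $\rho_x:G_x\to\mathbb G_m^r$ is onto. A character of $G_x$ is determined by its restriction to $T$, so the $\chi_i$ are independent. By Lemma \ref{weights}, $\Omega$ is spherical and only $r$ prime divisors through $x$ are $H$-stable. These must be the $r$ components of $D$ containing $\omega$. A $B$-stable prime divisor containing an orbit contains a closed one, so it is a component of $D$. Thus $X$ has no color.

In case $(4)$, moreover, $d\rho_x$ is onto. It vanishes on the root spaces, so the $d\chi_i$ are independent. Hence the dense $H$-orbit is separable, and so is the dense $B$-orbit.

\medskip
\emph{$(4)$ implies $(3)$.} By criterion \eqref{crit} the strata are the orbits, and it only remains to see that a nonempty intersection $\bigcap_{i\in I}D_i$ of components of $D$ is irreducible. Each of its irreducible components is the closure of an orbit. Since $X$ has no color, the $B$-stable prime divisors containing that orbit are exactly the $D_i$ with $i\in I$. They determine the orbit.

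\medskip
\emph{$(1)$ implies $(4)$ if $\Omega$ is separably spherical.} Let $\omega$ be a closed orbit. By Lemma \ref{radical}, Lemma \ref{weights} applies with $O=\Omega_0$. The components of $X\setminus O$ through $x$ are $B$-stable, so they contain $\omega$ and are $G$-stable. Hence, near $x$, the boundary $D$ equals $X\setminus O$ and is an snc divisor with $r$ components. The orbit $\omega$ is then a stratum, and $\rho_x$ restricts to $(\chi_1,\dots,\chi_r)$ on $T$.

In particular the $\chi_i$ extend to $L$. So for each root $\beta$ of $L$, the coroot $\beta^\vee$ acts trivially on $\mathbb A^r$, hence on $Z$, which is \'etale over $\mathbb A^r$. Take $y\in Z\cap O$. We have $T_{X,y}=\mk uy\oplus T_{Z,y}$, and $\beta^\vee$ has weight $2$ on $\mk g_\beta$ and weight $0$ on $T_{Z,y}$. Thus $\mk g_\beta y\subset\mk uy$. As $\mk b$ is spanned by $\mk h$ and such root spaces,
$$\mk hy=\mk by=T_{X,y}.$$
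By Lemma \ref{weights}(a) the map $d\rho_x$ is onto, and by criterion \eqref{crit} so is $\mk g\to\txd_x$.

The set of points near which $D$ is an snc divisor and $\mk g$ generates $\txd$ is open and $G$-stable. It meets every closed orbit, so it is all of $X$.
\end{proof}

\subsection{The case of reductive groups}\label{groups}

Now let $\Omega=G$, with $G\times G$ acting by $(g_1,g_2)\cdot g=g_1gg_2^{-1}$. We recall how its compactifications are labelled \cite[Chapter 6]{BK}. Let $\mc W$ be the dominant chamber in the space of rational cocharacters of $T$. If $X$ is a smooth colorless compactification of $G$, the closure $\overline T$ of $T$ in $X$ is a smooth complete toric variety. Its cones contained in $-\mc W$ subdivide $-\mc W$ and form the \textbf{fan of $X$}. This fan determines $X$, and its maximal cones correspond to the closed orbits. The subdivision is trivial exactly when $X$ is the \textbf{wonderful} compactification. By Theorem \ref{A}, all this applies when $X$ is log homogeneous.

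We shall need the following case of \cite[Proposition 1.9]{Hur}.

\begin{prop}\label{fixed}
Assume $\op{char}k\ne2$. Let $X$ be a log homogeneous compactification of $G$, and $\sigma$ an involutive automorphism of $G$ which extends to $X$. Suppose that every component of $D$ meeting $X^\sigma$ is $\sigma$-stable. Then the connected component $X'$ of $X^\sigma$ through $e$ is a log homogeneous compactification of $G'=(G^\sigma)^0$.
\end{prop}

\begin{proof}
At $y\in X^\sigma$, take a regular system of parameters consisting of eigenvectors of $\sigma$. The anti-invariant parameters generate the ideal of $X^\sigma$, as one sees in the completed local ring. So $X'$ is smooth and irreducible, and $X'\cap G=G'$.

For $y\in X'$, the local equations $t_i$ of the components of $D$ can be chosen to be eigenvectors and included among the parameters. They are invariant, since $X'\not\subset D$. Thus $D'=D\cap X'$ is an snc divisor. If $w_j$ are the other invariant parameters, the fields $t_i\partial/\partial t_i$ and $\partial/\partial w_j$ form a basis both of $T_{X'}(-\log D')_y$ and of the invariants of $\txd_y$. The equivariant surjection $\mk g\oplus\mk g\to\txd_y$ remains onto on invariants, and $\mk g^\sigma=\mk g'$.
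\end{proof}

\section{Compactifications of the classical groups}\label{second}

We define the blow-ups and state the theorem for $\GL(n)$ in Section \ref{def}. Its three parts are proved in Sections \ref{frames}, \ref{leibniz} and \ref{fan}. The other groups are treated in Section \ref{other}.

\subsection{The schemes $\gr_m$}\label{def}

Let $S$ be any scheme, and $\mc V=\mc V_1\oplus\mc V_2$ with $\mc V_1=\mc V_2=\mc O_S^n$. Let $\gr$ be the grassmannian of rank $n$ subbundles of $\mc V$, with tautological bundle $\mc T$. The two projections give a map of bundles of rank $2n$ on $\gr$,
$$p:\mc T\oplus\mc T\to\mc V_1\oplus\mc V_2 .$$
For $1\leqslant d\leqslant n$, let $\mc I_d$ be the ideal of its minors of size $n+d$, and $\mc Z_d=V(\mc I_d)$. This is the zero scheme of the section $\wedge^{n+d}p$ of $\mc H_d=\mc Hom(\wedge^{n+d}(\mc T\oplus\mc T),\wedge^{n+d}\mc V)$. Sending $g$ to the column span of $\binom g1$ identifies $\GL(n)$ with $\gr\setminus\mc Z_n$, equivariantly for $\GL(n)\times\GL(n)$.

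\begin{defi}
Put $\gr_0=\gr$. For $1\leqslant m\leqslant n$, let $\gr_m\to\gr_{m-1}$ be the blow-up of the iterated strict transform of $\mc Z_m$. Let $E_m$ be the pull-back to $\gr_n$ of its exceptional divisor.
\end{defi}

The centers are stable and lie over $\mc Z_n$. So $\GL(n)\times\GL(n)$ acts on $\gr_m$, and $\GL(n)$ is an open subscheme of $\gr_m$.

Let $\Sigma_n$ be the fan cut out in $\mathbb Q^n$ by the hyperplanes $a_i=0$ and $a_i=\pm a_j$. Its maximal cones are
$$0\leqslant\varepsilon_1a_{w(1)}\leqslant\dots\leqslant\varepsilon_na_{w(n)},$$
for permutations $w$ and signs $\varepsilon_i$. The next theorem gathers \cite[Theorem 2.7, Propositions 2.20 and 2.22]{Hur}.

\begin{thm}\label{B}
\begin{enumerate}
\item[(a)] For $0\leqslant m\leqslant n$, the scheme $\gr_m$ is smooth and projective over $S$, and $\GL(n)$ is dense in every fiber. It is the blow-up of $\gr$ along $\mc I_1\cdots\mc I_m$, and the sections $\wedge^{n+d}p$ define a closed immersion of $\gr_m$ in $\mathbb P(\mc H_1)\times_\gr\dots\times_\gr\mathbb P(\mc H_m)$.
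\item[(b)] The boundary of $\gr_n$ is the relative snc divisor $D=E_1+\dots+E_n$, and $\mk{gl}_n\oplus\mk{gl}_n$ generates $T_{\gr_n/S}(-\log D)$.
\item[(c)] Over an algebraically closed field, $\gr_n$ is log homogeneous and the closure of the diagonal torus has fan $\Sigma_n$. The fan of $\gr_n$ consists of the cones of $\Sigma_n$ contained in $\{a_1\leqslant\dots\leqslant a_n\}$.
\end{enumerate}
\end{thm}

\subsection{The bundle of frames}\label{frames}

Write $I_d(A)$ for the ideal of minors of size $d$ of a matrix $A$, and $\oplus$ for the block diagonal sum. Write $A\sim A'$ if $A=uA'v$ with $u,v$ invertible; this implies $I_d(A)=I_d(A')$.

Let $M_0$ be the affine space over $S$ of pairs $(A_1,A_2)$ of $n\times n$ matrices, and put $A=A_1\oplus A_2$. For $1\leqslant j\leqslant2n$, let $M_j\to M_{j-1}$ be the blow-up of the iterated strict transform of $V(I_j(A))$. The following is the classical elimination for complete collineations, carried out with two blocks.

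\begin{lem}\label{gauss}
For $0\leqslant j\leqslant 2n$, the scheme $M_j$ is covered by affine spaces over $S$ with the following properties. The coordinates include $t_1,\dots,t_j$ and the entries of two square matrices $A_1',A_2'$ whose sizes add up to $2n-j$. With $\tau_i=t_1\cdots t_i$ and $A'=A_1'\oplus A_2'$:
\begin{enumerate}
\item[(i)] $t_i=0$ defines the pull-back of the $i$-th exceptional divisor;
\item[(ii)] for some partition $\{1,\dots,j\}=J_1\sqcup J_2$ we have
$$A_h\sim\op{diag}(\tau_i)_{i\in J_h}\oplus\tau_jA_h'\qquad(h=1,2);$$
\item[(iii)] for $d>j$, the strict transform of $V(I_d(A))$ is $V(I_{d-j}(A'))$.
\end{enumerate}
\end{lem}

\begin{proof}
This is clear for $j=0$. On a chart of $M_j$ with $j<2n$, the next center is the coordinate subspace $A'=0$, by (iii). Its blow-up has one standard chart for each entry $t$ of $A_1'$ or $A_2'$, on which the other entries are replaced by their quotients by $t$. By symmetry, let $t$ be the upper left entry of $A_1'$. Then $A_2'=tA_2''$ and
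$$A_1'=t\begin{pmatrix}1&b\\c&W\end{pmatrix}
=\begin{pmatrix}1&0\\c&1\end{pmatrix}\begin{pmatrix}t&0\\0&tA_1''\end{pmatrix}\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad A_1''=W-cb.$$
We may take the entries of $A_1''$ as coordinates in place of those of $W$. With $t_{j+1}=t$, this gives (i) and (ii).

Put $A''=A_1''\oplus A_2''$. Since $A'\sim t(1\oplus A'')$, we have $I_e(A')=t^eI_{e-1}(A'')$ for $e\geqslant2$. The strict transform is defined by the saturation of this ideal with respect to $t$. The variable $t$ does not occur in $A''$, so the saturation is $I_{e-1}(A'')$. This gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(a)]
Let $F\subset M_0$ be the open subscheme where $\binom{A_1}{A_2}$ has rank $n$. The column span $F\to\gr$ is the frame bundle of $\mc T$, so it is smooth, surjective and has Zariski local sections. The pull-back of $p$ to $F$ is the matrix $A$. As $A$ has rank at least $n$ on $F$, the first $n$ centers in the tower $(M_j)$ miss $F$. Blow-ups and strict transforms commute with flat base change. Hence
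\begin{equation}\label{key}
F\times_\gr\gr_m=F\times_{M_0}M_{n+m},
\end{equation}
which is an open subscheme of $M_{n+m}$. By Lemma \ref{gauss} it is smooth over $S$, and therefore so is $\gr_m$. The preimage of $\GL(n)$ is the locus where $\det A$ is invertible, and by (ii) it is dense in every fiber.

Since each $\tau_i$ divides $\tau_j$, property (ii) also gives, for $j<2n$,
$$I_{j+1}(A)=(\tau_1\cdots\tau_j)\,\tau_j\,I_1(A').$$
So $\mc I_m\mc O_{\gr_{m-1}}$ is the ideal of the $m$-th center times a product of ideals of exceptional divisors. Invertible factors do not change a blow-up. Thus $\gr_m$ is the blow-up of $\gr_{m-1}$ along $\mc I_m\mc O_{\gr_{m-1}}$, and by induction that of $\gr$ along $\mc I_1\cdots\mc I_m$. The surjection $\mc H_m^\vee\to\mc I_m$ embeds $\gr_m$ as a closed subscheme of $\gr_{m-1}\times_\gr\mathbb P(\mc H_m)$. The closed immersion and projectivity follow by induction.
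\end{proof}

\subsection{Log homogeneity}\label{leibniz}

\begin{proof}[Proof of Theorem \ref{B}(b)]
Apply \eqref{key} with $m=n$. Over $F$, in a chart of $M_{2n}$, the coordinates $t_1,\dots,t_n$ are units, $t_{n+d}$ defines the pull-back of $E_d$, and $\det A$ is a unit times $\tau_1\cdots\tau_{2n}$. So the boundary is $\bigcup E_d$, and the intersections of the $E_d$ are smooth over $S$ of the expected codimension.

Pull back (ii) by a local section of the frame bundle. Near any point of $\gr_n$ we obtain a frame $\binom{A_1}{A_2}$ of $\mc T$ with
$$A_h=u_h\delta_hv_h\quad(h=1,2),\qquad C_1A_1+C_2A_2=1 .$$
Here all matrices are regular, $u_h$ and $v_h$ are invertible, and $\delta_h$ is diagonal, its entries being monomials in units and equations of the $E_d$. The matrix $(C_1\ C_2)$ is a left inverse of the frame.

Let $\theta$ be a local section of $T_{\gr_n/S}(-\log D)$, applied to matrices entry by entry. Then $\theta(\delta_h)\delta_h^{-1}$ is regular. The Leibniz rule gives $\theta(A_h)=\xi_hA_h+A_h\eta_h$, with the regular matrices
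$$\xi_h=\theta(u_h)u_h^{-1}+u_h\theta(\delta_h)\delta_h^{-1}u_h^{-1},\qquad\eta_h=v_h^{-1}\theta(v_h).$$
The matrix of coordinates on $\GL(n)$ is $g=A_1A_2^{-1}$. Put $\eta=\eta_1-\eta_2$. Using $A_2^{-1}=C_1g+C_2$ and $A_1=gA_2$, we get
$$\theta(g)=\xi_1g-g\xi_2+A_1\eta A_2^{-1}
=(\xi_1+A_1\eta C_1)\,g-g\,(\xi_2-A_2\eta C_2).$$
The field induced by $(\alpha,\beta)\in\mk{gl}_n\oplus\mk{gl}_n$ sends $g$ to $\alpha g-g\beta$. So $\theta$ is a combination of such fields with regular coefficients. The equality holds off the Cartier divisor $D$, hence everywhere.
\end{proof}

\subsection{The fan of $\gr_n$}\label{fan}

From now on $S=\op{Spec}k$, with $k$ algebraically closed. We use two standard facts on toric varieties, see \cite[Chapter I]{KKMS}. The normalized blow-up of a monomial ideal subdivides each cone into the domains of linearity of the order of the ideal along cocharacters. The normalized closure of a subtorus has as its fan the trace of the ambient fan.

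\begin{proof}[Proof of Theorem \ref{B}(c)]
By (b), $\gr_n$ is log homogeneous. So the closure $\overline T$ of the diagonal torus is normal, by Section \ref{groups}. The closure of $T$ in $\gr$ is $(\mathbb P^1)^n$, whose maximal cones are the orthants. By (a), $\overline T$ is its blow-up along the restriction of $\mc I_1\cdots\mc I_n$.

On the chart of an orthant, with coordinates $s_i=g_{ii}^{\pm1}$, the map $p$ is diagonal with entries $s_1,\dots,s_n$ and $n$ ones. So $\mc I_d$ is generated by the products of $d$ distinct $s_i$. Along a cocharacter $a$ of this orthant, $s_i$ has order $|a_i|$. If $c_1\leqslant\dots\leqslant c_n$ are the $|a_i|$ in increasing order, then $\mc I_d$ has order $c_1+\dots+c_d$, and $\mc I_1\cdots\mc I_n$ has order
$$nc_1+(n-1)c_2+\dots+c_n.$$
The domains of linearity of this function are obtained by fixing an ordering of the $|a_i|$. They are the maximal cones of $\Sigma_n$.
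\end{proof}

\subsection{Orthogonal and symplectic groups}\label{other}

Assume $\op{char}k\neq2$. Let $b$ be a nondegenerate symmetric or alternating form on $k^n$, and $G'$ the group $\op{SO}(b)$ or $\op{Sp}(b)$. Let $\sigma$ be the involution of $\gr$ which takes orthogonal complements for $b\oplus(-b)$. With this choice of sign, $\sigma$ restricts on $\GL(n)$ to $g\mapsto(g^*)^{-1}$, where $g^*$ is the adjoint. Thus $(\GL(n)^\sigma)^0=G'$.

Put $r=\lfloor n/2\rfloor$ and choose a basis in which $b$ is antidiagonal. The diagonal torus $T'$ of $G'$ has cocharacters
$$(a_1,\dots,a_r,0,-a_r,\dots,-a_1),$$
the middle $0$ being omitted for even $n$. We now recover \cite[Propositions 2.23--2.25]{Hur}.

\begin{thm}\label{C}
The involution $\sigma$ lifts to $\gr_n$, and the connected component $\gr_n'$ of $\gr_n^\sigma$ through the identity is a log homogeneous compactification of $G'$. For $\op{SO}(2r+1)$ and $\op{Sp}(2r)$ it is the wonderful compactification. For $\op{SO}(2r)$ it has two closed orbits, and the maximal cones of its fan are
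$$C_\pm=\{a_1\leqslant\dots\leqslant a_{r-1}\leqslant\pm a_r\leqslant0\}.$$
\end{thm}

\begin{proof}
The map $\sigma^*p$ is the direct sum of the projections $\mc T^\perp\to\mc V_h$. Its transpose is the direct sum of the maps $\mc V_h\to\mc V/\mc T$. This transpose and $p$ are maps between bundles of rank $2n$ with the same cokernel,
$$\mc V/(\mc T+\mc V_1)\oplus\mc V/(\mc T+\mc V_2).$$
Their ideals of minors are Fitting ideals of this cokernel, so $\sigma$ preserves each $\mc I_d$. Hence $\sigma$ lifts to $\gr_n$ and preserves each $E_d$. As $E_d$ is smooth, any component of it through a fixed point is $\sigma$-stable. By Proposition \ref{fixed}, $\gr'_n$ is log homogeneous.

The closure of $T'$ is therefore normal, and its fan is the trace of $\Sigma_n$ on $\mathbb Q^r$. The hyperplanes defining $\Sigma_n$ which do not contain $\mathbb Q^r$ restrict exactly to those defining $\Sigma_r$. So this trace is $\Sigma_r$.

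For $\op{SO}(2r+1)$ and $\op{Sp}(2r)$, the maximal cones of $\Sigma_r$ are the Weyl chambers, so the negative chamber is not subdivided. For $\op{SO}(2r)$, the negative chamber is $\{a_1\leqslant\dots\leqslant a_{r-1}\leqslant-|a_r|\}$, which $\Sigma_r$ divides into $C_+$ and $C_-$.
\end{proof}

For $\op{SO}(2r)$ with $r\geqslant2$, the primitive generators of the chamber span a sublattice of index $2$. The chamber is thus not a smooth cone, and, as observed in \cite{Hur}, no log homogeneous compactification has fewer than two closed orbits.

\end{document}
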